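\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Wedge}{\bigwedge\nolimits}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Noetherianity of the infinite spin representations]{A short proof of topological Noetherianity for the infinite spin representations}
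\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Chiu, Draisma, Eggermont, Seynnaeve and Tairi on the topological Noetherianity of the infinite half-spin representations. In place of the Noetherianity of polynomial functors, it uses only Hilbert's basis theorem and Dickson's lemma. The same proof covers the full spin representation, which answers a question of these authors, and finite direct sums of copies of it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Purpose of this paper and main theorem}

In this paper we reprove the main theorem of \cite{CDEST} by a direct argument in a polynomial ring. As in that paper, $K$ is an algebraically closed field of characteristic $0$. Let $W=\Wedge_\infty E_\infty$ be the direct limit of the spin representations of the groups $\Spin(2n)$, and let $\Spin(V_\infty)$ be the direct limit of these groups. The module $W$ is the direct sum of the two infinite half-spin representations $W^\pm=\Wedge^\pm_\infty E_\infty$. For a vector space $U$ we write $U^*$ for the scheme $\Spec(\Sym U)$.

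\begin{theorem}\label{thm:intro}
Let $U$ be $W^+$, or $W^-$, or $W^{\oplus r}$ for some $r\geq 1$. Then $U^*$ is topologically $\Spin(V_\infty)$-Noetherian: it contains no infinite, strictly descending chain of reduced closed subschemes that are stable under $\Spin(V_\infty)$.
\end{theorem}

For $U=W^\pm$ this is \cite[Theorems 1.1 and 4.1]{CDEST}. The case $U=W$ is left open in \cite[Remark 4.9]{CDEST}.

Our proof rests on one observation. The coordinates on $W^*$ are labelled by finite sets of positive integers. If we read these sets as binary numbers, then the coordinates become $x_0,x_1,x_2,\ldots$, and each simple root vector acts as a \emph{shift}: it kills some variables and adds a fixed positive integer to the index of all others. If it does not kill the last variable of an equation, it therefore produces an equation that is linear in a later variable. This allows us to eliminate the variables one at a time.

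\subsection{Relations to the literature}

The only earlier proof for $W^\pm$ that we know of is the one in \cite{CDEST}. It follows work of Draisma--Eggermont \cite{DE} and Nekrasov \cite{Nek} on the dual infinite wedge. By induction on the degree of an equation, it embeds an open part of a given subscheme into the dual of a finite sum of exterior powers. It then untwists the action of a general linear subgroup and applies the theorem of Eggermont--Snowden \cite{ES}, which in turn depends on Draisma's theorem on polynomial functors \cite{Dra}. We use neither of these theorems, no induction on the degree of an equation, and no comparison of group actions. We share with \cite{CDEST,Dra} the device of acting on an equation to make it linear in a new variable, with a partial derivative as coefficient.

Our method is that of the Ritt--Raudenbush basis theorem in differential algebra; see \cite{Rau} and \cite[Chapter III, \S4]{Kol}. Petukhov--Sierra \cite{PS} applied that theorem to the symmetric algebra of the positive Witt algebra. The work closest to ours in method is by Le\'on S\'anchez--Sierra \cite{LSS}, who prove the ascending chain condition for radical Poisson ideals in the symmetric algebra of a graded Lie algebra satisfying a Dickson-type condition. Their theorem concerns adjoint representations, but Lemma~\ref{lm:linear} and Proposition~\ref{prop:prime} below are versions of the classical steps that they also use, and Lemma~\ref{lm:minimal} is standard. Our contribution is to show that the spin representation is accessible to this method. We also shorten the usual argument, replacing characteristic sets by Hilbert's basis theorem and the choice of a maximal counterexample by compactness.

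\subsection{Organisation of this paper}

In \S\ref{s:spin} we recall the definitions, number the variables, and prove a finiteness property of the shifts. In \S\ref{s:noeth} we prove Theorem~\ref{thm:intro}, in the form of Theorem~\ref{thm:main}.

\section{The infinite spin representation}\label{s:spin}

\subsection{The spin group}

We use the conventions of \cite[\S\S2--3]{CDEST}. Let $V_n$ be the orthogonal space with hyperbolic basis $e_1,f_1,\ldots,e_n,f_n$, and let $E_n$ be the span of the $e_i$. On $\Wedge E_n$, let $o_i$ be left multiplication by $e_i$, and let $\iota_i$ be the odd derivation with $\iota_i(e_j)=\delta_{ij}$. In the spin representation $\Wedge E_n$ of $\so(V_n)=\Wedge^2V_n$, the root vectors
\[
e_i\wedge e_j,\quad f_i\wedge f_j,\quad e_i\wedge f_j\quad (i\neq j)
\qquad\text{act as}\qquad
\tfrac12 o_io_j,\quad 2\iota_i\iota_j,\quad o_i\iota_j .
\]
Each of these operators $A$ has square zero, and the elements $\exp(tA)=1+tA$ with $t\in K$ generate $\Spin(V_n)\subseteq\GL(\Wedge E_n)$.

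The map $\Wedge E_n\to\Wedge E_{n+1}$, $\omega\mapsto\omega\wedge e_{n+1}$, commutes with $o_i$ and $\iota_i$ for $i\leq n$. The direct limit along these maps is the module $W$ for $\Spin(V_\infty)=\varinjlim_n\Spin(V_n)$. It has a basis labelled by the finite subsets $S$ of $\N=\{1,2,\ldots\}$:
\[
w_S:=e_{i_1}\wedge e_{i_2}\wedge\cdots,\qquad\text{where }\{i_1<i_2<\cdots\}=\N\setminus S.
\]
The submodules $W^+$ and $W^-$ are spanned by the $w_S$ with $|S|$ even and odd, respectively.

\subsection{Explicit formulas}\label{ss:formulas}

We only need the root vectors $A_0:=\frac12 f_2\wedge f_1$ and $A_i:=e_i\wedge f_{i+1}$ for $i\geq1$. They act as $\iota_2\iota_1$ and $o_i\iota_{i+1}$, so
\begin{equation}\label{eq:moves}
\begin{aligned}
A_0w_S&=w_{S\cup\{1,2\}} &&\text{if } 1,2\notin S,\\
A_iw_S&=w_{(S\setminus\{i\})\cup\{i+1\}} &&\text{if } i\in S\text{ and } i+1\notin S,
\end{aligned}
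\end{equation}
and in all other cases the result is zero.

Fix $r\geq1$ and set $R:=\Sym(W^{\oplus r})$. Label the copies of $W$ by $j=0,\ldots,r-1$, and denote the vector $w_S$ in copy $j$ by
\[
x_m,\qquad\text{where } m=j+r\sum_{s\in S}2^{s-1}.
\]
Every $m\in\Z_{\geq0}$ arises from exactly one pair $(S,j)$. Hence $R=K[x_0,x_1,x_2,\ldots]$, and we write $R_m:=K[x_0,\ldots,x_m]$. Let $D_i$ be the $K$-derivation of $R$ that acts as $A_i$ on each copy of $W$. By \eqref{eq:moves}, for all $i,m\geq0$ we have
\begin{equation}\label{eq:shift}
D_ix_m\in\{0,\,x_{m+c_i}\},\qquad\text{where } c_0:=3r \text{ and } c_i:=2^{i-1}r\text{ for } i\geq1.
\end{equation}
What matters is that $c_i$ is positive and independent of $m$.

We call an ideal $\fa\subseteq R$ \emph{differential} if $D_i\fa\subseteq\fa$ for all $i\geq0$. Every $\Spin(V_\infty)$-stable ideal $\fa$ is differential. Indeed, for $p\in\fa$, the expression $\exp(tA_i)\cdot p=p+tD_ip+\cdots$ is a polynomial in $t$ with values in $\fa$. Since $K$ is infinite, its coefficients lie in $\fa$.

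\subsection{A partial order on the variables}

Write $m\preceq n$ if $x_n=D_{i_1}\cdots D_{i_k}x_m$ for some $k\geq0$ and some $i_1,\ldots,i_k$. By \eqref{eq:shift} this implies $m\leq n$, so $\preceq$ is a partial order on $\Z_{\geq0}$. Recall Dickson's lemma \cite{Dic}: every infinite subset of $\N^k$ contains two distinct elements, one of which is at most the other in each coordinate.

\begin{lemma}\label{lm:order}
Every set $L\subseteq\Z_{\geq0}$ has a finite subset $B$ such that for each $n\in L$ there is an $m\in B$ with $m\preceq n$.
\end{lemma}

\begin{proof}
We first show that the moves \eqref{eq:moves} lead from $S=\{s_1>\cdots>s_k\}$ to $T=\{t_1>\cdots>t_l\}$ whenever
\begin{equation}\label{eq:dominate}
l-k\in2\Z_{\geq0}\qquad\text{and}\qquad s_a\leq t_a\ \text{ for } a=1,\ldots,k.
\end{equation}
Raise $s_1$ step by step to $t_1$, then $s_2$ to $t_2$, and so on. No move is blocked, and we arrive at $\{t_1,\ldots,t_k\}$. If $k<l$, then all elements of this set exceed $t_{k+1}\geq2$, so we may adjoin $2$ and $1$. The new set satisfies \eqref{eq:dominate} with $k+2$ in place of $k$, and we repeat.

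Now let $B$ be the set of $\preceq$-minimal elements of $L$. Every element of $L$ lies above one of these. Suppose that $B$ is infinite. Then infinitely many of the corresponding pairs $(S,j)$ have the same $j$ and the same parity of $|S|$. To reach a contradiction, it suffices to find among their sets two distinct ones that satisfy \eqref{eq:dominate}. If infinitely many of the sets have the same size, then Dickson's lemma provides these. Otherwise, fix a nonempty one, $S$, and choose another, $T$, of size $l>s_1$. Then $l>k$, and $s_a\leq s_1-a+1<l-a+1\leq t_a$ for all $a\leq k$.
\end{proof}

\section{Noetherianity of the dual spin representations}\label{s:noeth}

This section is devoted to the following algebraic form of Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
Every ascending chain of radical differential ideals in $R$ stabilises.
\end{theorem}

We first show that, among differential primes, finitely many equations and inequations force containment of a given differential prime. We then apply this to a limit of primes attached to the chain. From \S\ref{s:spin}, this argument uses only \eqref{eq:shift} and Lemma~\ref{lm:order}.

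\subsection{Shifting an equation}

\begin{lemma}\label{lm:linear}
Let $p\in R_m$ and $q:=\partial p/\partial x_m$, and suppose that $m\preceq n$ and $m\neq n$. Then there is a $u\in R_{n-1}$ such that $qx_n-u$ lies in every differential ideal containing $p$.
\end{lemma}

\begin{proof}
Suppose first that $x_n=D_ix_m$, so that $n=m+c_i$. Then
\[
D_ip=q\,x_n+\sum_{k<m}\frac{\partial p}{\partial x_k}\,D_ix_k .
\]
All partial derivatives of $p$ lie in $R_m\subseteq R_{n-1}$, and $D_ix_k\in R_{n-1}$ for $k<m$ by \eqref{eq:shift}. So $D_ip$ has the required form. Moreover, $D_ip\in R_n$ and $\partial(D_ip)/\partial x_n$ is the same polynomial $q$. The general case therefore follows by iteration.
\end{proof}

\subsection{Differential prime ideals}

\begin{proposition}\label{prop:prime}
For every differential prime ideal $\fp\subseteq R$ there is a finite set $\Sigma\subseteq R$ such that every differential prime ideal $\fq$ with $\fq\cap\Sigma=\fp\cap\Sigma$ contains $\fp$.
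\end{proposition}

\begin{proof}
Let $L$ be the set of all $m$ for which there exists a $p_m\in\fp\cap R_m$ with
\[
q_m:=\partial p_m/\partial x_m\notin\fp,
\]
and fix such a $p_m$ for each $m\in L$. Take $B\subseteq L$ as in Lemma~\ref{lm:order}, and let $N\in\Z_{\geq0}$ be an upper bound for $B$. By Hilbert's basis theorem, the ideal $\fp\cap R_N$ of $R_N$ has a finite generating set. Let $\Sigma$ consist of these generators and the $q_m$ with $m\in B$.

Let $\fq$ be as in the statement. Then $\fp\cap R_N\subseteq\fq$, and for $m\in B$ we have $p_m\in\fq$ and $q_m\notin\fq$. We prove $\fp\cap R_n\subseteq\fq$ for all $n\geq N$ by induction. Let $n>N$ and
\[
g=\sum_{k=0}^d a_kx_n^k\in\fp,\qquad\text{with } a_0,\ldots,a_d\in R_{n-1}.
\]

If $n\notin L$, then $\fp\cap R_n$ is closed under $\partial/\partial x_n$. Hence $d!\,a_d\in\fp$, and so $a_d\in\fp$ because $K$ has characteristic $0$. Subtracting $a_dx_n^d$ and repeating, we find that all $a_k$ lie in $\fp\cap R_{n-1}\subseteq\fq$. Thus $g\in\fq$.

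If $n\in L$, choose $m\in B$ with $m\preceq n$. Since $m\leq N<n$, Lemma~\ref{lm:linear} yields an element $h=q_mx_n-u\in\fp\cap\fq$ with $u\in R_{n-1}$. Modulo $h$ we have
\[
q_m^d\,g\equiv g':=\sum_{k=0}^d a_k\,q_m^{d-k}u^k\in R_{n-1}.
\]
As $g,h\in\fp$, we get $g'\in\fp\cap R_{n-1}\subseteq\fq$. As $h\in\fq$, this gives $q_m^dg\in\fq$. Finally, $\fq$ is prime and $q_m\notin\fq$, so $g\in\fq$.
\end{proof}

\begin{lemma}\label{lm:minimal}
Every radical differential ideal $\fa\subseteq R$ is an intersection of differential prime ideals.
\end{lemma}

\begin{proof}
The ideal $\fa$ is the intersection of the primes $\fp$ that are minimal over it. For such a $\fp$, the ring $(R/\fa)_\fp$ is reduced and has only one prime ideal, which is therefore zero. So for each $b\in\fp$ there is an $s\notin\fp$ with $sb\in\fa$. Then $sD_ib=D_i(sb)-bD_is\in\fp$, and hence $D_ib\in\fp$ for all $i$.
\end{proof}

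\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\fa_1\subsetneq\fa_2\subsetneq\cdots$ are radical differential ideals. By Lemma~\ref{lm:minimal}, there are differential primes $\fp_i$ with
\[
\fa_i\subseteq\fp_i\qquad\text{and}\qquad\fa_{i+1}\not\subseteq\fp_i .
\]
The space $\{0,1\}^R$ of subsets of $R$ is compact by Tychonoff's theorem, so the sequence $(\fp_i)_i$ has a cluster point $\fp\subseteq R$. This means that, for every finite set $\Sigma\subseteq R$,
\[
\fp_i\cap\Sigma=\fp\cap\Sigma\quad\text{for infinitely many } i.
\]
Taking $\Sigma=\{0,1,a,b,a+b,ab,D_ka\}$ for $a,b\in R$ and $k\geq0$, we see that $\fp$ is a differential prime ideal. If $a\in\fa_j$, then $a\in\fp_i$ for all $i\geq j$, and taking $\Sigma=\{a\}$ gives $a\in\fp$. So $\fp$ contains every $\fa_j$. Finally, take the set $\Sigma$ that Proposition~\ref{prop:prime} attaches to $\fp$. We obtain an $i$ with $\fp_i\supseteq\fp\supseteq\fa_{i+1}$, a contradiction.
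\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
A descending chain of reduced, $\Spin(V_\infty)$-stable closed subschemes of $(W^{\oplus r})^*=\Spec(R)$ corresponds to an ascending chain of radical $\Spin(V_\infty)$-stable ideals of $R$. These are differential by \S\ref{ss:formulas}, so the chain stabilises by Theorem~\ref{thm:main}. The projections $W\to W^\pm$ embed $(W^\pm)^*$ equivariantly as closed subschemes of $W^*$, so the half-spin cases follow from the case $r=1$.
\end{proof}

\begin{remark}
The proof shows that Theorem~\ref{thm:intro} already holds for the subgroup generated by the elements $\exp(tA_i)$ with $i\geq0$ and $t\in K$. By \eqref{eq:shift}, this subgroup acts on the variables by unitriangular matrices. We make no claim about non-radical ideals, or about the second question in \cite[Remark 4.9]{CDEST}, which concerns $\varprojlim_n\Wedge^nV_n$.
\end{remark}

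\end{document}
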